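\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{defn}[thm]{\sc Definition}
\newtheorem{rem}[thm]{\sc Remark}

\title{The Floer complex of a Tonelli Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbondandolo and Schwarz identified the Morse complex of a Lagrangian action functional with the Floer complex of the dual Hamiltonian, for Lagrangians of quadratic growth on a closed manifold. We remove the growth assumptions. The isomorphism exists for every non-degenerate time-periodic Tonelli Lagrangian with complete flow, and more generally whenever no solution of finite action comes from infinity and returns there within one period. The Hamiltonian is not truncated: we prove an $L^\infty$ estimate for its own Floer equation, using almost complex structures which are stretched along the fibers. Two examples show that the remaining assumption cannot be dropped and that its time threshold is sharp. One of them is a Tonelli Lagrangian on the circle without contractible periodic orbits.
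\end{abstract}

\section*{Introduction}

Let $M$ be a closed connected oriented Riemannian manifold and let $\T=\R/\Z$. A smooth function $L:\T\times TM\to\R$ is a \emph{Tonelli Lagrangian} if
\begin{description}
\item[(T1)] $\partial_{vv}L(t,q,v)$ is everywhere positive definite;
\item[(T2)] $L(t,q,v)/|v|\to+\infty$ as $|v|\to\infty$, uniformly in $(t,q)$.
\end{description}
Its Legendre dual $H(t,q,p)=\max_v(p[v]-L(t,q,v))$ is a smooth Hamiltonian on $T^*M$. We consider the 1-periodic solutions of the Euler--Lagrange equation (the $\Lambda$ case) and the solutions on $[0,1]$ which join two given points $q_0,q_1$ (the $\Omega$ case). They are the critical points of
\[
\cE(\gamma)=\int_0^1L(t,\gamma,\dot\gamma)\,dt,
\]
and we assume that they are non-degenerate. Their Legendre transforms generate the Floer complex of $H$, whose boundary operator should count solutions of
\begin{equation}\label{floer}
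\partial_su-J(t,u)\bigl(\partial_tu-X_H(t,u)\bigr)=0 .
\end{equation}
For this count to make sense, solutions of bounded action must stay in a compact set.

Abbondandolo and Schwarz \cite{AS06} proved such a bound, improving on Cieliebak \cite{Cie}, when $J$ is close to the Levi-Civita almost complex structure $\widehat J$ and
\begin{equation}\label{quad}
\partial_pH[p]-H\geq h_0|p|^2-h_1,\qquad |\nabla_qH|\leq h_2(1+|p|^2),\qquad |\nabla_pH|\leq h_2(1+|p|),
\end{equation}
with $h_0>0$. When $L$ is moreover uniformly convex, with quadratic bounds on its second derivatives, they constructed a chain isomorphism from the Morse complex of $\cE$ to the Floer complex of $H$. This refines the theorem of Viterbo \cite{Vit}, proved also by Salamon and Weber \cite{SW}, that the Floer homology of $T^*M$ is the homology of the loop space. A regularity issue was settled in \cite{AS09}. Following Kragh \cite{Kra} and Abouzaid (see \cite{Abo}), the signs in the $\Lambda$ case were corrected in \cite{AS14}: the Floer complex has to be twisted by $w_2(M)$. We always use the twisted complex.

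Later work has treated conormal boundary conditions \cite{APS}, the inverse isomorphism \cite{AS15}, non-orientable manifolds \cite{Abo}, Finsler metrics \cite{GX} and spectra \cite{Bla}. In these papers the Hamiltonian has a prescribed shape at infinity. General Tonelli systems have been reached by changing the problem. In the work closest to ours, Abbondandolo and Figalli \cite{AF} assume that the flow is complete and replace $L$ or $H$, for each action level, by a quadratic modification having the same orbits below that level; see also Mazzucchelli \cite{Maz}. Groman \cite{Gro} assigns a Floer cohomology to any proper Hamiltonian which is bounded below, by approximating it with dissipative ones. These methods do not bound the solutions of (\ref{floer}) for $H$ itself. As far as we know, it has remained open whether a general Tonelli Hamiltonian has a Floer complex.

\medskip

We answer this question under one dynamical assumption. Let $\gamma$ be a maximal solution of the Euler--Lagrange equation and let $I_\gamma$ be its interval of existence. In the $\Omega$ case we consider only times in $[0,1]$, so $I_\gamma\subset[0,1]$. We call $\gamma$ \emph{singular} if $I_\gamma$ contains no closed interval of length $1$ and $\int_{I_\gamma}L(t,\gamma,\dot\gamma)\,dt<+\infty$. Our assumption is:
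\begin{description}
\item[(C)] there are no singular solutions.
\end{description}
It holds when the flow is complete, in particular when $L$ is autonomous. It also follows from (\ref{quad}): a solution of finite action on a bounded interval then has $|p|\in L^2$, hence finite length in $T^*M$, and cannot blow up. Here is our main result; Theorem \ref{main} gives the full statement.

\medskip
\noindent{\bf Theorem.} \emph{Let $L$ be a non-degenerate Tonelli Lagrangian satisfying {\rm(C)}, and let $H$ be its Legendre dual. There are almost complex structures $J$ for which the Floer complex of $(H,J)$ is defined and the count of half-cylinders of \cite{AS06} gives a chain isomorphism}
\[
\Theta:CM_*(\cE)\longrightarrow CF_*(H,J)
\]
\emph{which respects the action filtrations. For every $a\in\R\cup\{+\infty\}$, the Floer homology below the level $a$ is the singular homology of $\{\cE<a\}$.}
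\medskip

No relation is required between the sizes of $H$ and of its derivatives. The growth may be barely superlinear in some directions and faster than exponential in others.

One would like to have the theorem for all Tonelli Lagrangians. This is false. In Section \ref{ex} we construct a Tonelli Lagrangian on the circle which has no contractible periodic solution. In a second example every solution lives for a time at least $1$, and the conclusion still fails. So the length $1$ in (C) cannot be lowered.

\medskip

Let us describe the proof. In the splitting of $TT^*M$ into horizontal and vertical parts, we take $J$ close to
\begin{equation}\label{Jsigma}
J_\sigma=\begin{pmatrix}0&\sigma(|p|)\\-1/\sigma(|p|)&0\end{pmatrix},
\end{equation}
where $\sigma$ increases quickly, at a rate which depends on $H$. Small constant values of $\sigma$ are used in \cite{SW}; we go in the opposite direction. The first step is a differential inequality for the average over $t$ of a radial function of $u(s,t)$. It bounds the duration of every excursion of $u$ from a compact set, and the bound does not depend on how large $\sigma$ is outside that set. Making $\sigma$ large there forces the part of the cylinder which is mapped far away to have small area. In the second step we show that a part of small area cannot cross a given shell $\{b\leq|p|\leq b+\delta\}$. This combines Stokes' theorem, used as in the integrated maximum principle of Abouzaid and Seidel \cite{AbSe}, with De Giorgi's iteration. Neither step uses convexity.

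The Morse complex also needs a new construction, because $\cE$ may be infinite on $W^{1,2}$ curves. We use finite dimensional manifolds of broken solutions, as in \cite{Mil,Maz}, and show that there is a flow which lowers the action and preserves a bound on the speed. Once these two compactness results are available, the definition of $\Theta$ and the proof that it is invertible are those of \cite{AS06,AS14}, from which we quote the Fredholm, gluing and orientation theory. Orientability of $M$ is needed only for these quotations.

We do not know whether $\widehat J$ itself can be used for every Tonelli Hamiltonian. Under (\ref{quad}) it can, and Theorem \ref{main} covers that choice too.

\section{The Floer complex of a superlinear Hamiltonian}\label{sfloer}

\subsection{Approximate orbits}

We keep the sign conventions of \cite{AS06}. Thus $\theta=p\,dq$, $\omega=d\theta$, the Liouville field $\eta$ satisfies $\omega(\eta,\cdot)=\theta$, and $\omega(X_H,\cdot)=-dH$. The projection $T^*M\to M$ is $\pi$. We put $I=\T$ in the $\Lambda$ case and $I=[0,1]$ in the $\Omega$ case. In the latter, curves and solutions of (\ref{floer}) take values in $T^*_{q_0}M$ for $t=0$ and in $T^*_{q_1}M$ for $t=1$. Set
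\[
\cA(x)=\int_I\bigl(\theta(\dot x)-H(t,x)\bigr)\,dt,\qquad \ell=\theta(X_H)-H .
\]
Let $\cP(H)$ be the set of solutions $x:I\to T^*M$ of $\dot x=X_H$. The action of a solution is the integral of $\ell$ along it, so (C) makes sense for any Hamiltonian. In this section $H\in C^\infty(\T\times T^*M)$ need not be convex. We assume (C) and
\begin{description}
\item[(H0)] all the elements of $\cP(H)$ are non-degenerate;
\item[(S)] $\ell\to+\infty$ and $H/|p|\to+\infty$ as $|p|\to\infty$, uniformly in $(t,q)$.
\end{description}
Condition (S) is the one used in \cite{AF}. It holds for the dual of a Tonelli Lagrangian, because $\ell$ is then the composition of $L$ with the inverse Legendre transform. Fix $c_0\geq0$ such that $\ell\geq-c_0$. Norms without a subscript refer to the metric of $M$ and to the induced metric on $T^*M$.

Condition (C) enters only through the next lemma, a quantitative form of the a priori bound of \cite{AF}.

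\begin{lem}\label{approx}
For every $a\in\R$ there are $\rho,\epsilon>0$ with the following property. Let $x=(q,p):I\to T^*M$ be piecewise $C^1$, possibly with finitely many jumps, at each of which both one-sided limits lie in $\{|p|>\rho\}$. If
\[
\int_I\ell(t,x)\,dt\leq a\qquad\mbox{and}\qquad\int_{\{t\,:\,|p(t)|\leq\rho\}}|\dot x-X_H(t,x)|\,dt\leq\epsilon,
\]
then $\sup|p|<\rho$. The statement remains true if $\rho$ is increased.
\end{lem}

\begin{proof}
The last assertion is clear. If the first one fails, then for each $j\in\N$ there is a curve $x_j$ which satisfies the hypotheses with $\rho=j$, $\epsilon=1/j$, and has $\sup|p_j|\geq j$. In the $\Lambda$ case we extend $x_j$ periodically. Choose a continuity point $t_j\in[0,1]$ with $\ell(t_j,x_j(t_j))\leq a$. By (S), a subsequence of $(t_j,x_j(t_j))$ converges. Let $y$ be the maximal solution through the limit, and let $I_y$ be its interval of existence.

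Fix a compact subinterval of $I_y$. For large $j$, as long as $x_j$ is within distance $1$ of $y$ on this subinterval, it lies in $\{|p|\leq j\}$. There it has no jumps and solves the Hamiltonian equation up to an error which tends to zero in $L^1$. By Gronwall's lemma, $x_j\to y$ uniformly on compact subintervals of $I_y$. Since the sequence $x_j$ is unbounded, $I_y$ contains no closed interval of length $1$. Fatou's lemma then gives $\int_{I_y}(\ell(t,y)+c_0)\,dt\leq a+c_0$. So $y$ is singular, contradicting (C).
\end{proof}

By (H0), a compact subset of $T^*M$ contains only finitely many elements of $\cP(H)$. Hence Lemma \ref{approx} shows that
\begin{equation}\label{finite}
\cP(H)\cap\{\cA\leq a\}\ \mbox{ is finite for every }a\in\R .
\end{equation}

\subsection{Stretched almost complex structures}

For each integer $k\geq1$, let $\rho_k,\epsilon_k$ be given by Lemma \ref{approx} with $a=k+2$. By increasing $\rho_k$ we arrange that $\rho_1\geq1$, $\rho_{k+1}\geq\rho_k+4$, and
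\begin{equation}\label{super}
H(t,q,p)\geq k|p|\quad\mbox{for }|p|\geq\rho_k .
\end{equation}
Choose a shell
\[
\Sigma_k=\{b_k\leq|p|\leq b_k+\delta_k\},\qquad\rho_k+2\leq b_k<b_k+\delta_k\leq\rho_k+3,
\]
which contains no element of $\cP(H)$ entirely. This is possible because only finitely many of them lie in $\{|p|\leq\rho_k+3\}$. Let $B_k\geq1$ be an upper bound for $(\ell^2+(d|p|\,[X_H])^2)^{1/2}$ on $\T\times\Sigma_k$, and set
\[
A_k=1+\frac{2(k+2+c_0)}{\epsilon_k^2},\qquad C_k=\rho_k^2+2kA_k .
\]
All these constants are fixed before any almost complex structure is chosen. A smooth non-decreasing function $\sigma:[0,+\infty[\to[1,+\infty[$, constant near $0$, is \emph{admissible} if
\begin{equation}\label{growth}
\sigma(\rho_k+1)\geq\Bigl(\frac{8B_kC_k}{\delta_k}\Bigr)^2\sigma(\rho_k)^2\qquad\forall k\geq1 .
\end{equation}
Admissible functions exist, since the intervals $[\rho_k,\rho_k+1]$ are disjoint.

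Define $J_\sigma$ by (\ref{Jsigma}), using the Levi-Civita splitting. It is compatible with $\omega$, and its metric is
\[
|\xi|_\sigma^2=\omega(\xi,J_\sigma\xi)=\sigma^{-1}|\xi^h|^2+\sigma|\xi^v|^2 .
\]
In particular $|\eta|_\sigma=|p|\sqrt\sigma$. Put $\phi(r)=\int_0^r\rho\,\sigma(\rho)\,d\rho$, and write $\phi$ also for the function $\phi(|p|)$ on $T^*M$. Since $\theta(J_\sigma\xi)=\sigma\langle p,\xi^v\rangle$, we have
\begin{equation}\label{contact}
\theta\circ J_\sigma=d\phi .
\end{equation}
Let $\cJ_\sigma$ be the set of smooth $\omega$-compatible almost complex structures $J$, depending on $t\in\T$, such that
\[
J=J_\sigma\ \mbox{ on every }\Sigma_k,\qquad\|J-J_\sigma\|_\sigma<\frac1{2+2|\eta|_\sigma}\ \mbox{ at every point}.
\]
If $J\in\cJ_\sigma$ and $|\xi|_J^2=\omega(\xi,J\xi)$, then $|\xi|_J^2\geq|\xi|_\sigma^2/2$. Together with the identity $\theta(J\xi)-d\phi(\xi)=\omega(\eta,(J-J_\sigma)\xi)$, this gives
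\begin{equation}\label{near}
|\xi|^2\leq2\sigma(|p|)\,|\xi|_J^2,\qquad|\theta(J\xi)-d\phi(\xi)|\leq|\xi|_J .
\end{equation}

\subsection{The $L^\infty$ estimate}

Solutions of (\ref{floer}) on $[0,+\infty[\times I$ are understood to be smooth for $s>0$ and of class $W^{1,3}$ near $s=0$. Let $\cU_k=\cU_k(H,J)$ be the set of solutions $u$, defined on $\R\times I$ or on $[0,+\infty[\times I$, such that:
\begin{itemize}
\item $|\cA(u(s,\cdot))|\leq k$ for every $s$;
\item $u(s,\cdot)$ converges uniformly, as $s\to+\infty$, to some $x\in\cP(H)$ with $\cA(x)\leq k$;
\item in the second case, the curve $\pi\circ u(0,\cdot)$ is $k$-Lipschitz.
\end{itemize}

\begin{defn}
A smooth $\omega$-compatible almost complex structure $J$, depending on $t\in\T$, is \emph{confining} for $H$ if $\cU_k(H,J)$ is bounded in $L^\infty$ for every $k$.
\end{defn}

\begin{thm}\label{linf}
Assume {\rm(H0)}, {\rm(S)} and {\rm(C)}. If $\sigma$ is admissible, then every $J\in\cJ_\sigma$ is confining. More precisely, every element of $\cU_k$ takes values in $\{|p|\leq\rho_k+3\}$.
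\end{thm}

Fix $u=(q,p)\in\cU_k$, and set
\[
r=|p|,\qquad e(s)=\int_I|\partial_su|_J^2\,dt,\qquad F(s)=\int_I\phi(r(s,t))\,dt\geq0 .
\]
The derivative of $s\mapsto\cA(u(s,\cdot))$ is $-e$, so $\int e\,ds\leq2k$. An \emph{excursion} is a maximal open interval $]s_0,s_1[$ on which $\max_tr(s,t)>\rho_k$. By Lemma \ref{approx} the limit orbit lies in $\{|p|<\rho_k\}$. So $s_1$ is finite and $r(s_1,\cdot)\leq\rho_k$.

\begin{lem}\label{excursion}
If $]s_0,s_1[$ is an excursion, then
\[
F(s)+(s_1-s)\leq C_k\,\sigma(\rho_k)\qquad\forall s\in\,]s_0,s_1[ .
\]
\end{lem}

\begin{proof}
Equation (\ref{floer}) says that $\partial_tu-X_H=-J\partial_su$. Hence
\[
\cA(u(s,\cdot))=\int_I\ell(t,u)\,dt-\int_I\theta(J\partial_su)\,dt,
\]
and the second inequality in (\ref{near}) gives
\begin{equation}\label{virial}
F'(s)\geq\int_I\ell(t,u)\,dt-k-\sqrt{e(s)}\geq\int_I\ell(t,u)\,dt-k-1-e(s).
\end{equation}
We claim that
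\begin{equation}\label{drift}
F'(s)\geq1-A_k\,\sigma(\rho_k)\,e(s)\qquad\forall s\in\,]s_0,s_1[ .
\end{equation}
If $\int_I\ell(t,u)\,dt>k+2$, this is immediate from (\ref{virial}). Otherwise, Lemma \ref{approx} and the first inequality in (\ref{near}) imply
\[
\epsilon_k<\int_{\{t\,:\,r(s,t)\leq\rho_k\}}|\partial_tu-X_H|\,dt\leq\sqrt{2\sigma(\rho_k)\,e(s)} .
\]
Then (\ref{virial}) yields
\[
F'(s)\geq1-(k+2+c_0)-e(s)\geq1-(k+2+c_0)\frac{2\sigma(\rho_k)}{\epsilon_k^2}\,e(s)-e(s),
\]
which proves (\ref{drift}). Now integrate (\ref{drift}) from $s$ to $s_1$, and use $F(s_1)\leq\phi(\rho_k)\leq\rho_k^2\sigma(\rho_k)$ and $\int e\leq2k$.
\end{proof}

In particular, excursions are bounded intervals. Fix one, let $Z=[s_0,s_1]\times I$, and let $m(c)$ be the area of $\{z\in Z\mid r(z)>c\}$.

\begin{lem}\label{barrier}
If $m(b_k)\leq(\delta_k/8B_k)^2$, then $r\leq b_k+\delta_k$ on $Z$.
\end{lem}

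\begin{proof}
We drop the index from $b_k,\delta_k,B_k$.

\medskip
{\sc Claim 1.} If $b\leq c<c'\leq b+\delta$, then $\int_{Z\cap\{c<r<c'\}}|\nabla r|\,ds\,dt\leq B\,m(c)$.
\medskip

The one-form $\lambda=u^*\theta-H(t,u)\,dt$ satisfies
\[
d\lambda=\omega(\partial_su,\partial_tu-X_H)\,ds\wedge dt=-|\partial_su|_J^2\,ds\wedge dt .
\]
Let $f\geq0$ be a smooth function with compact support in $]c,c'[$, and put $\psi(\rho)=\int_0^\rho f/\phi'$. We check that
\begin{equation}\label{bdry}
\int_{\partial Z}\psi(r)\,\lambda\geq0 .
\end{equation}
On $s=s_1$ we have $r\leq\rho_k<b$, so $\psi(r)=0$. In the $\Omega$ case the sides $t=0,1$ give no contribution, because $\theta$ vanishes on the fibers. On $s=s_0$ we have again $\psi(r)=0$, unless $u$ is defined on $[0,+\infty[\times I$ and $s_0=0$. In that case the contribution of this side is
\[
\int_I\psi(r)\bigl(H(t,u)-p[\partial_tq]\bigr)\Big|_{s=0}\,dt,
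\]
which is non-negative by (\ref{super}), since $|\partial_tq(0,\cdot)|\leq k$. This proves (\ref{bdry}).

Stokes' theorem applies up to $s=0$. Indeed, embed $M$ in a Euclidean space, so that $u^*\theta=\sum p_i\,dq_i$, and write each $q_i$ as the sum of a Lipschitz function and a $W^{1,3}$ function with zero trace on $s=0$. We obtain
\[
\int_Zd(\psi(r))\wedge\lambda=\int_{\partial Z}\psi(r)\,\lambda+\int_Z\psi(r)\,|\partial_su|_J^2\,ds\,dt\geq0 .
\]
Where $\psi'(r)\neq0$, the map $u$ takes values in $\Sigma_k$, so $J=J_\sigma$. There (\ref{floer}) and (\ref{contact}) give
\[
\lambda(\partial_s)=\phi'(r)\bigl(\partial_tr-d|p|\,[X_H]\bigr),\qquad\lambda(\partial_t)=\ell-\phi'(r)\,\partial_sr .
\]
Therefore
\[
d(\psi(r))\wedge\lambda=f(r)\Bigl(-|\nabla r|^2+\frac{\ell}{\phi'(r)}\,\partial_sr+d|p|\,[X_H]\,\partial_tr\Bigr)\,ds\wedge dt .
\]
Since $\phi'\geq1$ on $[b,b+\delta]$, we deduce that $\int_Zf(r)|\nabla r|^2\leq B\int_Zf(r)|\nabla r|$. Let $f$ increase to the indicator function of $]c,c'[$. The claim follows from the Cauchy--Schwarz inequality.

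\medskip
{\sc Claim 2.} If $b\leq c<c'\leq b+\delta$, then $(c'-c)\sqrt{m(c')}\leq2B\,m(c)$.
\medskip

The function $w=\min\{(r-c)^+,c'-c\}$ vanishes on $s=s_1$. So for almost every $(s,t)\in Z$,
\[
w(s,t)\leq\int_{s_0}^{s_1}|\partial_sw(s',t)|\,ds',\qquad w(s,t)\leq\int_I\bigl(|\partial_tw|+w\bigr)(s,t')\,dt' .
\]
Multiplying these inequalities and integrating over $Z$, we find
\[
\|w\|_{L^2}^2\leq\|\nabla w\|_{L^1}\bigl(\|\nabla w\|_{L^1}+\|w\|_{L^1}\bigr).
\]
The set $\{w>0\}$ has area at most $m(b)\leq1$, so $\|w\|_{L^1}\leq\|w\|_{L^2}$. Hence $\|w\|_{L^2}\leq2\|\nabla w\|_{L^1}$, and Claim 2 follows from Claim 1.

\medskip
{\sc Conclusion.} Set $y_j=m(b+\delta-2^{-j}\delta)^{1/2}$ for $j\geq0$. By Claim 2, $y_{j+1}\leq(4B/\delta)\,2^jy_j^2$. Since $y_0\leq\delta/8B$, induction gives $y_j\leq2^{-j}y_0$. So $m(b+\delta)=0$, and the lemma follows from the continuity of $r$.
\end{proof}

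\begin{proof}[Proof of Theorem \ref{linf}]
On an excursion, Lemma \ref{excursion} gives
\[
\phi(b_k)\,m(b_k)\leq\int_{s_0}^{s_1}F(s)\,ds\leq C_k^2\,\sigma(\rho_k)^2 .
\]
Since $b_k\geq\rho_k+2$, we have $\phi(b_k)\geq\sigma(\rho_k+1)$. By (\ref{growth}) the hypothesis of Lemma \ref{barrier} holds, so $r\leq\rho_k+3$ on the excursion. Outside the excursions, $r\leq\rho_k$.
\end{proof}

\subsection{Transversality and the boundary operator}\label{strans}

For $x,y\in\cP(H)$, let $\cM(x,y)$ be the set of solutions of (\ref{floer}) on $\R\times I$ which go from $x$ to $y$. It is the zero set of a Fredholm section of index $\mu(x)-\mu(y)$, where $\mu$ is the Maslov index of \cite[\S1.2]{AS06}. With the strong $C^\infty$ topology, $\cJ_\sigma$ is a Baire space.

\begin{prop}\label{trans}
For $J$ in a residual subset of $\cJ_\sigma$, all the spaces $\cM(x,y)$ are cut out transversally.
\end{prop}

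\begin{proof}
This is the argument of Floer, Hofer and Salamon \cite{FHS}. We only have to check that there are enough perturbations. Elements of $\cJ_\sigma$ can be varied freely on the open set $O=T^*M\setminus\bigcup_k\Sigma_k$. An element of $\cP(H)$ is connected and is not contained in any single shell, so it meets $O$. Hence every non-stationary solution $u$ maps a non-empty open set into $O$. The regular points of $u$, in the sense of \cite{FHS}, are dense. So an element of the cokernel of the universal linearization vanishes on an open set, and by unique continuation it vanishes identically. The Sard--Smale theorem concludes the proof.
\end{proof}

Let $J$ be confining and such that the spaces $\cM(x,y)$ are transverse. Each of them is bounded in $L^\infty$. Bubbling is excluded, because $\omega=d\theta$ and $\theta$ vanishes on the fibers. So $\cM(x,y)$ is compact up to breaking, and the construction of \cite[\S1.7]{AS06} applies. The group $CF_j(H,J)$ is freely generated by the $x\in\cP(H)$ with $\mu(x)=j$. The boundary operator counts the points of $\cM(x,y)/\R$ for $\mu(x)-\mu(y)=1$, with the signs of \cite[\S2]{AS14} in the $\Lambda$ case and of \cite[\S1.4]{AS06} in the $\Omega$ case. The sums are finite by (\ref{finite}). The generators of action less than $a$ span a subcomplex $CF^{<a}_*(H,J)$.

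\section{The Morse complex of a Tonelli action functional}\label{smorse}

Let $L$ be a Tonelli Lagrangian whose dual $H$ satisfies (H0) and (C). Let $\cP(L)$ be the set of solutions of the Euler--Lagrange equation with our boundary conditions. The Legendre transform is a bijection $\cP(L)\to\cP(H)$ which preserves the action. Let $m(\gamma)$ be the Morse index of the second variation of $\cE$ at $\gamma\in\cP(L)$. It equals the Maslov index of the corresponding element of $\cP(H)$, by Duistermaat's theorem (\cite{Dui}, \cite[\S2.2]{AS06}), which involves only the linearized equation along $\gamma$.

Let $\cX_R$ be the set of $R$-Lipschitz curves $I\to M$ satisfying our boundary conditions, with the $W^{1,2}$ topology. Give $\cX=\bigcup_{R\in\N}\cX_R$ the direct limit topology. Then $\cE$ is continuous on $\cX$, and every compact subset of $\cX$ lies in some $\cX_R$. Interpolation by geodesics, as in \cite[\S17]{Mil}, shows that $\cX$ is weakly equivalent to the corresponding space of continuous curves. So it has the homology of the free loop space of $M$ in the $\Lambda$ case, and of the based loop space in the $\Omega$ case. The sublevels $\{\cE<a\}$ are taken in $\cX$.

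\subsection{Broken solutions}

The next lemma is a version of the classical theorem of Weierstrass. It involves $L$ only at bounded speeds.

\begin{lem}\label{short}
For every $R\geq1$ there is $\tau_R>0$ with the following property. If $0<\tau\leq\tau_R$ and $d(q,q')<(R+1)\tau$, there is a unique solution $\gamma:[t,t+\tau]\to M$ from $q$ to $q'$ with $|\dot\gamma|\leq R+2$. It depends smoothly on $(t,\tau,q,q')$, and:
\begin{enumerate}
\item[(i)] its speed differs from $d(q,q')/\tau$ by less than $1$, and its velocities at the ends differ by $O(\tau)$ from those of the minimal geodesic $[t,t+\tau]\to M$ from $q$ to $q'$;
\item[(ii)] it minimizes the action among the curves with the same ends and speed at most $R+2$, and its second variation is positive definite on the fields which vanish at the ends.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma_v$ be the solution which starts at time $t$ at $(q,v)$, with $|v|\leq R+2$. The map $v\mapsto\tau^{-1}\exp_q^{-1}\gamma_v(t+\tau)$ depends smoothly on $(t,q,\tau)$ up to $\tau=0$, where it is the identity. For small $\tau$ it is therefore an embedding whose image contains the ball of radius $R+1$. This gives existence, uniqueness, smooth dependence and (i).

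In normal coordinates at $q$, the competitors in (ii) belong to the convex set of curves with the given ends and Euclidean speed at most $R+3$. On this set, the second derivative of the action in a direction $\xi$ is at least
\[
c\|\dot\xi\|_{L^2}^2-C\|\xi\|_{L^2}\|\dot\xi\|_{L^2}-C\|\xi\|_{L^2}^2,
\]
where $c,C>0$ depend only on $L$ and $R$. Since $\|\xi\|_{L^2}\leq\tau\|\dot\xi\|_{L^2}$, the action is strictly convex there when $\tau$ is small. This proves (ii).
\end{proof}

Let $N\geq\max\{3,1/\tau_R\}$ and $t_i=i/N$. For $\gamma\in\cX$, put $d_i(\gamma)=d(\gamma(t_i),\gamma(t_{i+1}))$. Let $U(R,N)$ be the set of $\gamma\in\cX$ with $d_i<(R+1)/N$ for all $i$, and which on each $[t_i,t_{i+1}]$ are the solution given by Lemma \ref{short}. The positions of the free nodes $\gamma(t_i)$ identify it with an open subset of a power of $M$. It is a smooth submanifold of the Hilbert manifold of $W^{1,2}$ curves, and $\cE$ is smooth on it. If $p_i^-$ and $p_i^+$ are the momenta to the left and to the right of $t_i$, then
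\begin{equation}\label{first}
d\cE(\gamma)[\xi]=\sum_i(p_i^--p_i^+)[\xi(t_i)] ,
\end{equation}
the sum being over the free nodes. So the critical points of $\cE$ on $U(R,N)$ are the elements of $\cP(L)$ which belong to it.

At such a point, the space of all $W^{1,2}$ variations is the direct sum of the tangent space of $U(R,N)$ and the space of variations which vanish at the nodes. The two summands are orthogonal for the second variation, which is positive definite on the second one. Hence the critical point is non-degenerate on $U(R,N)$ and has index $m(\gamma)$.

\subsection{Descent at high speed}

Consider the compact set
\[
P(a,R,N)=\{\gamma\in U(R,N)\mid\cE(\gamma)\leq a,\ d_i(\gamma)\leq R/N\ \ \forall i\}.
\]
We call the $i$-th segment of $\gamma$ \emph{active} if $d_i(\gamma)=R/N$.

\begin{lem}\label{descent}
For every $a$ there is $R(a)$ such that the following holds for $R\geq R(a)$ and all sufficiently large $N$. Each $\gamma\in\cP(L)$ with $\cE(\gamma)\leq a$ belongs to $P(a,R,N)$ and has no active segment. If $\gamma\in P(a,R,N)$ has an active segment, there is $\xi\in T_\gamma U(R,N)$ such that $d\cE[\xi]<0$ and $dd_i[\xi]<0$ for every active $i$.
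\end{lem}

\begin{proof}
Let $\rho$ be given by Lemma \ref{approx}, and let $V$ bound the speeds which correspond to momenta $|p|\leq\rho$. By convexity and (T2), for unit vectors $e$ we have
\[
\partial_vL(t,q,Re)[e]\geq\frac{L(t,q,Re)-L(t,q,0)}R\longrightarrow+\infty\qquad(R\to\infty).
\]
Choose $R(a)>V+2$ such that the left-hand side exceeds $\rho+1$ for $R\geq R(a)$. The first assertion follows from Lemma \ref{approx}.

Let $\gamma\in P(a,R,N)$ have an active segment. On it the speed exceeds $R-1>V$, so $|p|>\rho$. The Legendre transform of $\gamma$ is a piecewise solution along which the integral of $\ell$ is $\cE(\gamma)\leq a$. By Lemma \ref{approx}, there is a free node $t_j$ such that $p_j^-\neq p_j^+$ and one of these two momenta has norm at most $\rho$. Suppose that $|p_j^-|\leq\rho$; the other case is symmetric. By Lemma \ref{short}(i), $Nd_{j-1}<V+1$, so the segment to the left of $t_j$ is not active.

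We first find $\xi_1$, moving only the $j$-th node, such that $d\cE[\xi_1]<0$ and $dd_i[\xi_1]\leq0$ for all active $i$. If the segment to the right of $t_j$ is not active, this is possible by (\ref{first}). If it is active, let $\xi_1(t_j)=e$ be the unit vector pointing towards $\gamma(t_{j+1})$. Then $dd_j[\xi_1]=-1$. By Lemma \ref{short}(i), the velocity to the right of $t_j$ is $Re+O(1/N)$. So for $N$ large
\[
p_j^+[e]>\rho\geq p_j^-[e],
\]
and $d\cE[\xi_1]<0$.

Next we find $\xi_2$ with $dd_i[\xi_2]<0$ for all active $i$. Since not all the segments are active, each maximal run of consecutive active segments has an inactive neighbor on at least one side. Keep the opposite end of the run fixed. Proceeding from that end, choose the variation of each successive node so as to shorten the segment just traversed. This defines $\xi_2$, and $\xi=\xi_1+\varepsilon\xi_2$ has the required properties for small $\varepsilon>0$.
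\end{proof}

\subsection{The complex and its homology}

Choose an increasing sequence $a_k\to+\infty$ of numbers which are not critical values. Choose $R_k$ and $N_k$ as in Lemma \ref{descent} for $a=a_k$, with $R_{k+1}\geq R_k+2$ and with $N_k$ dividing $N_{k+1}$. Write
\[
U_k=U(R_k,N_k),\qquad P_k=P(a_k,R_k,N_k).
\]
Curves in $U_k$ have speed less than $R_k+2$. So by the uniqueness in Lemma \ref{short}, $U_k$ is a submanifold of $U_{k+1}$, and $P_k$ lies in the interior of $P_{k+1}$.

\begin{prop}\label{flow}
There are smooth vector fields $Y_k$, defined near $P_k$ in $U_k$, such that:
\begin{enumerate}
\item[(i)] $d\cE[Y_k]<0$ at the non-critical points of $P_k$, and near each critical point $Y_k$ is the negative Euclidean gradient of $\cE$ in a Morse chart;
\item[(ii)] $dd_i[Y_k]<0$ at the points of $P_k$ whose $i$-th segment is active, so $P_k$ is positively invariant;
\item[(iii)] $Y_k$ is Morse--Smale on $P_k$;
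\item[(iv)] $Y_{k+1}=Y_k$ on $P_k$, and each critical point in $P_k$ has the same unstable manifold for the two fields.
\end{enumerate}
\end{prop}

\begin{proof}
We construct $Y_{k+1}$ from $Y_k$. The construction of $Y_1$ is the same, with $P_0=\emptyset$.

Let $\gamma\in P_k$ be a critical point. Near $\gamma$, forgetting the new nodes is a submersion $U_{k+1}\to U_k$. By Lemma \ref{short}(ii), the restriction of $\cE$ to each fiber has a non-degenerate minimum at the point of $U_k$. The Morse lemma with parameters gives coordinates $(y,z)$ in which $U_k=\{z=0\}$ and $\cE(y,z)=\cE(y,0)+|z|^2$. In this chart we take the field $(Y_k(y),-2z)$.

Near the other points of $P_k$ we take any extension of $Y_k$. Near the critical points in $P_{k+1}\setminus P_k$ we use Morse charts. Near the points of $P_{k+1}$ with an active segment we use Lemma \ref{descent}, and near the remaining points any field which decreases $\cE$. A partition of unity gives a field satisfying (i), (ii) and (iv).

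Suppose that the unstable manifold of $\gamma\in P_k$ meets the stable manifold of $\gamma'$. Then $\gamma'\in P_k$, and in the chart around $\gamma'$ the stable manifold is the product of the old one with the $z$-space. So the intersection is still transverse. The new critical points have action greater than $a_k$. We treat them in order of increasing action, perturbing the field near the unstable sphere just below each of them, as in Smale's theorem \cite{Sma}. These perturbations are supported in the interior of $P_{k+1}\cap\{\cE>a_k\}$, and they give (iii).
\end{proof}

We denote this family of vector fields by $Y$. Each $\gamma\in\cP(L)$ has an unstable manifold $W^u(\gamma)$ of dimension $m(\gamma)$, contained in some $P_k$, and we fix an orientation of it. Let $CM_j(\cE)$ be the free Abelian group generated by the elements of $\cP(L)$ of index $j$. The usual signed count of flow lines of $Y$ defines a boundary operator. The resulting \emph{Morse complex} $CM_*(\cE)$ is the increasing union of the Morse complexes of the sets $P_k$. The generators of action less than $a$ span a subcomplex $CM_*^{<a}(\cE)$.

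\begin{prop}\label{homology}
For $a\in\R\cup\{+\infty\}$, the homology of $CM_*^{<a}(\cE)$ is isomorphic to $H_*(\{\cE<a\};\Z)$, naturally in $a$.
\end{prop}

\begin{proof}
Let $a$ be finite and $a_k\geq a$. The open set
\[
Q_k=\{\gamma\in U_k\mid\cE(\gamma)<a,\ d_i(\gamma)<R_k/N_k\ \ \forall i\}
\]
is positively invariant, and its forward orbits converge to critical points in $Q_k$. By finite dimensional Morse theory (see \cite{AM}), its homology is that of $CM_*^{<a}(\cE)$. The isomorphism is induced by the unstable manifolds, so it is compatible with the inclusions $Q_k\subset Q_{k+1}$. It remains to show that
\[
\varinjlim_kH_*(Q_k)\longrightarrow H_*(\{\cE<a\})
\]
is bijective.

A compact set $K\subset\{\cE<a\}$ lies in some $\cX_R$. Choose $k$ with $R_k>R$ and $a_k\geq a$. For $\nu\in[0,1]$ and $\gamma\in K$, replace $\gamma$ on each interval $[t_i,t_i+\nu/N_k]$ by the solution of Lemma \ref{short} with the same ends. This is a continuous homotopy in $\cX_{R_k+2}$. It does not increase $\cE$, it moves $K$ into $Q_k$, and it fixes the points of $K\cap U_j$ for $j\leq k$. Applying it to the support of a cycle proves surjectivity. Applying it to the support of a chain whose boundary lies in some $Q_j$ proves injectivity. The case $a=+\infty$ follows by taking a direct limit.
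\end{proof}

\section{The chain isomorphism}

For $\gamma\in\cP(L)$ and $x\in\cP(H)$, let $\cM^+(\gamma,x)$ be the set of solutions $u$ of (\ref{floer}) on $[0,+\infty[\times I$ such that
\[
\pi\circ u(0,\cdot)\in W^u(\gamma),\qquad u(s,\cdot)\to x\ \mbox{ uniformly as }s\to+\infty .
\]
These are the spaces introduced in \cite[\S3]{AS06}. We call $J$ \emph{regular} if all the spaces $\cM(x,y)$ and $\cM^+(\gamma,x)$ are cut out transversally.

\begin{thm}\label{main}
Let $M$ be a closed connected oriented manifold, and let $L$ be a Tonelli Lagrangian whose dual Hamiltonian $H$ satisfies {\rm(H0)} and {\rm(C)}. Fix $Y$ as in Proposition \ref{flow}. In both the $\Lambda$ and the $\Omega$ case, the following statements hold.
\begin{enumerate}
\item[(i)] Regular confining almost complex structures exist. They form a residual subset of $\cJ_\sigma$, for every admissible $\sigma$.
\item[(ii)] For every regular confining $J$, the signed counts $n^+(\gamma,x)$ of the spaces $\cM^+(\gamma,x)$ define a chain isomorphism
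\[
\Theta:CM_*(\cE)\to CF_*(H,J),\qquad\Theta\gamma=\sum_{\mu(x)=m(\gamma)}n^+(\gamma,x)\,x .
\]
If $x$ is the Legendre transform of $\gamma$, then $n^+(\gamma,x)=\pm1$. For every other $x$ with $\cA(x)\geq\cE(\gamma)$, we have $n^+(\gamma,x)=0$. The map $\Theta$ respects the splitting into homotopy classes.
\item[(iii)] For every $a\in\R$, $\Theta$ restricts to an isomorphism $CM_*^{<a}(\cE)\to CF_*^{<a}(H,J)$ of complexes of finite rank, whose homology is $H_*(\{\cE<a\};\Z)$. The homology of $CF_*(H,J)$ is that of the free loop space of $M$ in the $\Lambda$ case, and that of the based loop space in the $\Omega$ case.
\end{enumerate}
\end{thm}

\subsection{The spaces of half-cylinders}

The Fenchel inequality gives $\cA(x)\leq\cE(\pi\circ x)$. As observed in \cite{AS06}, it implies that every $u\in\cM^+(\gamma,x)$ satisfies
\begin{equation}\label{chain}
\cA(x)\leq\cA(u(s,\cdot))\leq\cA(u(0,\cdot))\leq\cE(\pi\circ u(0,\cdot))\leq\cE(\gamma)\qquad\forall s\geq0 .
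\end{equation}
The curves in $W^u(\gamma)$ lie in some $P_j$, so they are uniformly Lipschitz. Hence $\cM^+(\gamma,x)\subset\cU_k$ for some $k$. Therefore
\begin{equation}\label{bounded}
\cM^+(\gamma,x)\ \mbox{ is bounded in $L^\infty$ whenever $J$ is confining.}
\end{equation}

The rest of the analysis is that of \cite[\S\S3.1--3.4]{AS06}, with the signs of \cite[\S3]{AS14} in the $\Lambda$ case. In those proofs, the growth of $H$ and the closeness of $J$ to $\widehat J$ serve only to obtain the $L^\infty$ bounds and (\ref{finite}). As is pointed out in the introduction of \cite{AS06}, the flow on the Morse side need not be a gradient flow. What is used is that the sets $W^u(\gamma)$ are the unstable manifolds of a Morse--Smale flow which decreases $\cE$, that they are submanifolds of dimension $m(\gamma)$ of the space of $W^{1,2}$ curves, and that they are compact up to breaking. Proposition \ref{flow} provides these properties. We state the results that we quote.

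\begin{prop}[Abbondandolo--Schwarz]\label{quoted}
\begin{enumerate}
\item[(a)] $\cM^+(\gamma,x)$ is the zero set of a Fredholm section of index $m(\gamma)-\mu(x)$.
\item[(b)] If $x$ is the Legendre transform of $\gamma$, the stationary solution $u(s,t)=x(t)$ is a transverse zero, for every $J$.
\item[(c)] If $J$ is confining, every sequence in $\cM^+(\gamma,x)$ has a subsequence which converges to a broken configuration. This consists of a possibly empty chain of flow lines of $Y$ from $\gamma$ to some $\gamma'$, an element of some $\cM^+(\gamma',x')$, and a possibly empty chain of Floer trajectories from $x'$ to $x$.
\item[(d)] If $J$ is also regular, the spaces $\cM^+(\gamma,x)$ are oriented manifolds. When $m(\gamma)-\mu(x)=1$, the ends of $\cM^+(\gamma,x)$ correspond bijectively to the once broken configurations, and their signed count is, up to an overall sign, the coefficient of $x$ in $(\partial\Theta-\Theta\partial)\gamma$.
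\end{enumerate}
\end{prop}

Statement (b) rests on two facts which hold here as well. The form $d^2\cE(\gamma)$ is non-positive on $T_\gamma W^u(\gamma)$, and the Fenchel inequality gives $d^2\cA(x)[\zeta,\zeta]\leq d^2\cE(\gamma)[D\pi\,\zeta,D\pi\,\zeta]$. In (c), the $L^\infty$ bound is supplied by (\ref{bounded}).

\subsection{Proof of Theorem \ref{main}}

Every element of $\cJ_\sigma$ is confining, by Theorem \ref{linf}. Suppose that $u\in\cM^+(\gamma,x)$ is stationary. Then $\pi\circ x$ is a critical point in $W^u(\gamma)$, so $\pi\circ x=\gamma$, and $u$ is transverse by Proposition \ref{quoted}(b). A non-stationary $u$ converges to $x$, so it maps a non-empty open set into the set $O$ of Section \ref{strans}. The transversality argument of \cite[\S3.4]{AS06} can therefore be carried out with perturbations supported in $O$, as in Proposition \ref{trans}. This proves (i).

Let $J$ be regular and confining. If $m(\gamma)=\mu(x)$, a broken limit of $\cM^+(\gamma,x)$ would have a component of negative dimension. So this space is finite, by (a) and (c). By (\ref{finite}) and (\ref{chain}), the sum defining $\Theta\gamma$ is finite. By (d), $\Theta$ is a chain map.

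Assume that $\cA(x)\geq\cE(\gamma)$ and $u\in\cM^+(\gamma,x)$. Then all the inequalities in (\ref{chain}) are equalities. So $u$ is stationary and $x$ is the Legendre transform of $\gamma$. Conversely, for this $x$ the stationary solution belongs to $\cM^+(\gamma,x)$, and it contributes $\pm1$. Thus, when the generators are ordered by action, the restriction of $\Theta$ to $CM_*^{<a}(\cE)$ is given by a finite triangular matrix with entries $\pm1$ on the diagonal. It is an isomorphism onto $CF_*^{<a}(H,J)$ for every $a$, and so $\Theta$ is an isomorphism. An element of $\cM^+(\gamma,x)$ provides a homotopy from $\gamma$ to $\pi\circ x$, so $\Theta$ respects homotopy classes. This proves (ii), and (iii) follows from Proposition \ref{homology}. \qed

\begin{rem}
{\rm A generic $J\in\cJ_\sigma$ is regular for two given choices of $Y$. So the filtered isomorphism class of $CM_*(\cE)$ does not depend on the choices made in Section \ref{smorse}, and that of $CF_*(H,J)$ does not depend on the regular confining $J$. Under the hypotheses of \cite{AS06}, condition (C) holds and every $J$ close to $\widehat J$ is confining, by \cite[\S1.5]{AS06}. Theorem \ref{main} then applies to a generic such $J$. It follows that in this case $CM_*(\cE)$ is isomorphic to the $W^{1,2}$ Morse complex of \cite{AS06,AS09}.}
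\end{rem}

\section{The role of singular solutions}\label{ex}

Ball and Mizel \cite{BM} discovered that a minimizer of a Tonelli action may have unbounded speed. We use the method of calibrations, which was applied to such minimizers by Davie \cite{Dav} and in \cite{CKOPW}, to send whole families of periodic orbits through infinity.

\begin{thm}\label{examples}
On $M=\T$ there are Tonelli Lagrangians $L_{1/2}$ and $L_1$, all of whose 1-periodic solutions are non-degenerate, with the following properties.
\begin{enumerate}
\item[(i)] $L_{1/2}$ has no contractible solution of integer period.
\item[(ii)] Every maximal solution of $L_1$ is defined on an interval of length at least $1$. Every 1-periodic solution has positive action, but $\{\cE<a\}\neq\emptyset$ for every $a>0$.
\end{enumerate}
\end{thm}

For $L_{1/2}$ the contractible part of the Floer complex has no generators, so it cannot compute the homology of the space of contractible loops. For $L_1$, statement (iii) of Theorem \ref{main} fails: if there were finitely many solutions of action less than $1$, then $CF_*^{<a}$ would vanish for small $a>0$. The only singular solutions of $L_1$ have an interval of existence of length exactly $1$.

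\begin{proof}
Let $T\in\{1/2,1\}$. We work in the $(t,q)$-plane. All objects will be invariant under the lattice generated by $(0,1)$ and $(T,T)$, which contains $\Z^2$. Its points will be called \emph{vertices}. Near a vertex we use translated coordinates and put $w=(t^2+q^4)^{1/4}$.

\medskip
{\sc Step 1. The calibration.} Let $\Phi$ be a continuous function, smooth away from the vertices, which near each of them equals $qw^{-1/5}-tw^{-6/5}$. There
\[
\partial_q\Phi=w^{-1/5}\Bigl(1-\frac{q^4}{5w^4}+\frac{6tq^3}{5w^5}\Bigr),\qquad
-\partial_t\Phi=w^{-6/5}\Bigl(1+\frac{tq}{10w^3}-\frac{3t^2}{5w^4}\Bigr).
\]
Since $|q|\leq w$, $|t|\leq w^2$ and $2|t|q^2\leq w^4$, both brackets lie in $[1/5,2]$. We write $P=\partial_q\Phi$. This function tends to $+\infty$ at the vertices.

\medskip
{\sc Step 2. The velocity field.} Choose smooth functions $\alpha_-<\alpha_+<\alpha_-+1$ on $]0,T[$ such that
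\[
\begin{array}{lll}
\alpha_-=10\sqrt t,&\alpha_+=11\sqrt t&\mbox{near }t=0,\\[2pt]
\alpha_-=T-1-10\sqrt{T-t},\quad&\alpha_+=T-11\sqrt{T-t}\quad&\mbox{near }t=T .
\end{array}
\]
The lattice translates of their graphs are disjoint arcs joining vertices; we call them \emph{edges}. Near a vertex, an edge has the form $|q|=c\sqrt{|t|}$ with $c\geq10$, and its slope is $c^2/(2|q|)\geq50/w$. By a partition of unity we find a function $\psi$, smooth away from the vertices, such that the edges solve $\dot q=\psi(t,q)$ and $\psi\geq41/w$ near the vertices.

The edges cut the plane into translates of a quadrilateral with vertices
\[
(0,0),\qquad(T,T-1),\qquad(T,T),\qquad(2T,2T-1).
\]
An integral curve of $\dot q=\psi$ cannot cross an edge. So every maximal integral curve tends to a vertex at both ends. By continuing it along edges if necessary, we see that every point of a closed quadrilateral lies on a concatenation of integral curves which joins the leftmost vertex to the rightmost one.

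\medskip
{\sc Step 3. The Hamiltonian.} Put
\[
H_0(p)=p^2+p^4,\qquad g=-\partial_t\Phi-H_0(P),\qquad\beta=\psi-H_0'(P).
\]
Near a vertex, $H_0(P)=O(w^{-4/5})$ and $H_0'(P)=O(w^{-3/5})$. So there $0<g\leq2w^{-6/5}$ and $\beta\geq40/w$. Let $\chi$ be a smooth convex function with $\chi(y)=0$ for $y\leq-1$ and $\chi(y)=y$ for $y\geq1$. Let $\kappa(t,q)$ be a cut-off function which equals $1$ near the vertices and is supported where the above estimates hold. Define
\[
H=H_0(p)+\kappa\,g\,\chi\Bigl(1+\frac\beta g(p-P)\Bigr)+(1-\kappa)\bigl(g+\beta(p-P)\bigr).
\]
On the support of $\kappa$ we have $2g/\beta\leq w^{-1/5}/10\leq P/2$, so the middle term vanishes for $p\leq P/2$. Since $P\to+\infty$ at the vertices, $H$ extends smoothly to $\T\times T^*\T$. It has the following properties:
\begin{itemize}
\item $\partial_{pp}H\geq1$ and $H\geq p^4/2-C$. So its dual $L_T$ is a Tonelli Lagrangian, and $L_T\leq C'(1+|v|^{4/3})$.
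\item $|\partial_qH|\leq C_K(1+|p|)$ for $t$ in a compact set $K\subset\R\setminus T\Z$. So solutions can blow up only at times in $T\Z$.
\item Away from the vertices, $\partial_t\Phi+H(t,q,P)=0$ and $\partial_pH(t,q,P)=\psi$.
\end{itemize}
By the last property, the graph $G=\{p=P(t,q)\}$, which is a closed subset of $\T\times T^*\T$, is invariant. The solutions on it project to the integral curves of $\psi$, and by Step 2 they all blow up. So no periodic solution meets $G$.

The three properties persist if we add to $H$ a $C^2$-small function which vanishes to infinite order on $G$. Since the periodic solutions avoid $G$, a generic perturbation of this kind makes all the 1-periodic ones non-degenerate, by the Sard--Smale theorem. We fix such a perturbation.

\medskip
{\sc Step 4. Proof of {\rm(i)}.} Let $T=1/2$, and suppose that $(q,p)$ is a contractible solution of integer period. Lift $q$ to a periodic real function. Set $P=+\infty$ at the vertices. Then $p(t)-P(t,q(t))$ is a continuous function with values in $[-\infty,+\infty[$ which never vanishes, so it has a constant sign. By convexity, $\dot q-\psi(t,q)$ has the same sign away from the vertices.

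The leftmost and rightmost vertices of a quadrilateral now differ by $(1,0)$. By Step 2 there is a continuous 1-periodic function $\Gamma$ with $\Gamma(0)=q(0)$ whose graph is a concatenation of integral curves of $\psi$. If the sign above is positive, $q$ meets no vertex, and $q-\Gamma$ has positive derivative at each of its zeros. If the sign is negative, $q-\Gamma$ is strictly decreasing near each of its zeros; at a vertex this holds because $\dot\Gamma\to+\infty$. Both alternatives are impossible for a continuous periodic function which has a zero.

\medskip
{\sc Step 5. Proof of {\rm(ii)}.} Let $T=1$. Solutions blow up only at integer times, which proves the first assertion. Away from the vertices, the Fenchel inequality gives
\[
L_1(t,q,v)\geq\partial_t\Phi+v\,\partial_q\Phi,
\]
with equality only for $v=\psi$. The function $\Phi$ is continuous and periodic, and no smooth loop is a concatenation of integral curves of $\psi$. Integrating, we find that every smooth loop has positive action.

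On the other hand, $\alpha_-$ goes from $(0,0)$ to $(1,0)$. Close up its restriction to $[\tau,1-\tau]$ by a straight segment on $[-\tau,\tau]$, of slope $10/\sqrt\tau$. The resulting Lipschitz loop has action
\[
\Phi(1-\tau,\alpha_-(1-\tau))-\Phi(\tau,\alpha_-(\tau))+O(\tau^{1/3}),
\]
which tends to $0$ with $\tau$.
\end{proof}

\end{document}
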